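\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm.main}}
\newtheorem*{introB}{Theorem~\ref{thm.sofic}}
\newtheorem*{introC}{Theorem~\ref{thm.aperiodic}}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\ag{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\Row{\mathcal{R}}
\def\Rep{\texttt{Rep}}
\def\Dens{\texttt{Dens}}
\def\Rul{\texttt{Rul}}
\def\RUN{\texttt{RUN}}
\newcommand{\define}[1]{\emph{#1}}
\newcommand{\code}[1]{\langle #1\rangle}

\title{The simulation theorem for group extensions\\ with a layered kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

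\begin{document}

\maketitle

\begin{abstract}
Barbieri and Sablik proved that every effectively closed action of a finitely generated group $H$ is a factor of a subaction of a subshift of finite type on any semidirect product $\ZZ^2\rtimes H$. We drop the assumption that the extension splits, and we replace $\ZZ^2$ by any finitely generated group $N$ which virtually has an infinite finitely generated normal subgroup of infinite index. For every exact sequence $1\to N\to G\to H\to 1$, each effectively closed $H$-action, seen as a $G$-action, is a factor of a $G$-subshift of finite type. Nothing is assumed about presentations, word problems or the action of $G$ on $N$ by conjugation. A virtually polycyclic group or a right-angled Artin group can serve as the kernel in this theorem exactly when it is one-ended. We deduce that effectively closed $H$-subshifts pull back to sofic $G$-subshifts, and we obtain strongly aperiodic subshifts of finite type on new classes of extensions.
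\end{abstract}

\section{Introduction}

A group action on a Cantor set may have a finite description in two rather different senses. A subshift of finite type (SFT) is given by a finite list of forbidden patterns, whereas an effectively closed action is given by a Turing machine. A simulation theorem says that the first kind of description captures the second once the acting group is enlarged. Given an epimorphism $\pi\colon G\to H$, every $H$-action pulls back to a $G$-action in which the kernel acts trivially, and one asks whether the pullback of each effectively closed action is a factor of a $G$-SFT. When $G=N\rtimes H$, a positive answer exhibits the action as a factor of the $H$-subaction of an SFT. This formulation by pullbacks follows Bartholdi and Salo~\cite{BartholdiSalo}.

Hochman~\cite{Hochman} proved the first theorem of this kind, for $\ZZ^{d+2}\to\ZZ^d$. For subshifts a single extra dimension is enough~\cite{AubrunSablik,DRS}. Barbieri and Sablik~\cite{BS} then treated $\ZZ^d\rtimes H\to H$ for $d\geq2$ and every finitely generated $H$, and Barbieri~\cite{Barbieri} treated $N_1\times N_2\times H\to H$ for infinite finitely generated groups $N_1,N_2$. Barbieri, Sablik and Salo showed that one extra direct factor suffices if it is infinite with decidable word problem and $H$ is non-amenable~\cite{BSSfree}. They also found self-simulable groups, for which no kernel is needed at all~\cite{BSSself}. The map from the lamplighter group onto $\ZZ$ is handled in~\cite{BartholdiSalo}, and a recent summary appears in~\cite[Section 2.6.1]{BarbieriBitar}. Apart from self-simulation, which is a non-amenable phenomenon, the theorems in this list which allow an arbitrary $H$ concern split extensions where $H$ acts on the kernel either trivially or by integer matrices.

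In this article the extension is arbitrary. Call a finitely generated group \define{layered} if it has an infinite finitely generated normal subgroup of infinite index. Our main result is the following.

\begin{introA}
Let $1\to N\to G\to H\to1$ be an exact sequence of finitely generated groups where $N$ is virtually layered. The pullback to $G$ of every effectively closed $H$-flow is a factor of a $G$-SFT.
\end{introA}

The groups $\ZZ^d$ with $d\geq2$ and the products $N_1\times N_2$ are layered, so this contains the simulation theorems of~\cite{BS} and~\cite{Barbieri}. It also applies when $N$ is a polycyclic group which is not virtually cyclic, a free-by-cyclic group $F_n\rtimes\ZZ$, a braid group on at least three strands, or the fundamental group of a closed hyperbolic $3$-manifold~\cite{Agol}. Some hypothesis is needed, as the conclusion fails for every kernel which is not one-ended. For virtually polycyclic kernels and for right-angled Artin kernels we show that this is the only obstruction.

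The proof in~\cite{BS} stores a point of the flow on a family of lattices in $\ZZ^2$ which automorphisms permute. A general kernel has no such family. Conjugation may distort it exponentially and need not preserve its normal subgroup $K$. We use two ways of storing a point which are insensitive to this, a density if $K$ is amenable and a function of a height if it is not. The height comes from a lemma which may be of independent interest: every finitely generated non-amenable group has a Lipschitz function to $\ZZ$ which can be both raised and lowered within a bounded distance of every element.

No earlier simulation theorem is used, but several ideas are borrowed. Storing a point together with its images under the generators, and doing so in Toeplitz sequences, comes from~\cite{BS}. The use of translation-like actions in SFTs is due to Jeandel~\cite{JeandelTL} and entered simulation theorems in~\cite{Barbieri}. The encoding of piecewise affine dynamics by densities is Kari's~\cite{Kari}, and we express it through bounded flows as in Block and Weinberger~\cite{BW}. The recursive calls of Section~\ref{sec.poly} adapt an idea of Hooper~\cite{Hooper}, and the hierarchy of Section~\ref{sec.rulers} is in the spirit of Robinson's tiling~\cite{Robinson}.

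For subshifts we obtain the following statement. Unlike its counterpart in~\cite{BS}, it does not require $H$ to be recursively presented.

\begin{introB}
Under the same hypotheses, the pullback to $G$ of every effectively closed $H$-subshift is sofic.
\end{introB}

As in~\cite{BS}, simulation produces SFTs on which the shift acts freely.

\begin{introC}
Under the same hypotheses, if $N$ admits a non-empty strongly aperiodic SFT and $H$ has decidable word problem, then $G$ admits a non-empty strongly aperiodic SFT.
\end{introC}

\section{Preliminaries}

A \define{$G$-flow} is a pair $(X,f)$ where $X$ is a compact metrizable space and $f$ is a left action of $G$ by homeomorphisms. A \define{factor map} is a continuous equivariant surjection. The \define{pullback} of an $H$-flow $(X,f)$ under an epimorphism $\pi\colon G\to H$ is the $G$-flow on $X$ where $g$ acts as $f_{\pi(g)}$.

Let $B$ be a finite set. A subset of $B^\NN$ is \define{effectively closed} if its complement is the union of a recursively enumerable family of cylinders. An $H$-flow $(X,f)$ with $X\subset\{0,1\}^\NN$ is \define{effectively closed} if the graph of $f_h$ is effectively closed for every $h$ in a finite generating set. The same then holds for every $h\in H$, because finite intersections and projections preserve effectively closed sets. The flows considered in~\cite{BS} satisfy this definition.

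The shift action on $\ag^G$ is $(\sigma_g\omega)(h)=\omega(g^{-1}h)$. For finite $\ag$, a \define{subshift} is a closed invariant subset of $\ag^G$. It is an \define{SFT} if it is defined by finitely many \define{local rules}. A local rule is a condition, imposed at every $g\in G$, on the symbols $\omega(gw)$ for $w$ in a fixed finite set. A subshift is \define{sofic} if it is a factor of an SFT, and \define{strongly aperiodic} if the shift acts freely on it.

We use three known results. The first two concern groups.

\begin{theorem}[Seward~{\cite[Theorem 1.4]{Seward}}]\label{thm.seward}
Every infinite finitely generated group $\Gamma$ has a permutation $\kappa$ without finite orbits such that the set $\{g^{-1}\kappa(g)\mid g\in\Gamma\}$ is finite.
\end{theorem}

\begin{theorem}[Kesten~\cite{Kesten}]\label{thm.kesten}
If $\Gamma$ is non-amenable and $\mu$ is the uniform measure on a finite symmetric generating set, then the operator $Qv(g)=\sum_k\mu(k)v(gk)$ has norm less than $1$ on $\ell^2(\Gamma)$.
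\end{theorem}

The third is the classical encoding of computations in the quarter plane, see for instance~\cite{Hanf}. Given a finite set $A$, subsets $A_{\leftarrow},A_{\downarrow}\subset A$ and relations $\mathcal H,\mathcal V\subset A^2$, call $\tau\colon\NN^2\to A$ a \define{tiling} if for all $i,j$
\[ \tau(0,j)\in A_{\leftarrow},\qquad \tau(i,0)\in A_{\downarrow},\]
\[(\tau(i,j),\tau(i+1,j))\in\mathcal H,\qquad(\tau(i,j),\tau(i,j+1))\in\mathcal V.\]

\begin{lemma}\label{lem.tiles}
For every effectively closed $P\subset B^\NN$ there are such data and a map $\lambda\colon A\to B$ with the following properties. In every tiling $\lambda(\tau(i,j))$ does not depend on $j$, and the sequences $(\lambda(\tau(i,0)))_{i\in\NN}$ given by tilings are exactly the elements of $P$.
\end{lemma}

The tilings here are the infinite space-time diagrams of a Turing machine which has a sequence in $B^\NN$ on a read-only track and halts if and only if that sequence is not in $P$.

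\section{Simulation Theorem}

This section is devoted to the following result.

\begin{theorem}\label{thm.main}
Let $1\to N\to G\xrightarrow{\pi} H\to1$ be an exact sequence of finitely generated groups where $N$ is virtually layered. The pullback to $G$ of every effectively closed $H$-flow is a factor of a $G$-SFT.
\end{theorem}

Let us first outline the proof. Each coset of $N$ will hold a point of the flow and its images under the generators. The local rules must verify that this tuple belongs to an effectively closed set, and they must compare the tuples held by neighbouring cosets. For the verification we arrange the cosets of the normal subgroup $K$ of $N$ into lines, which play the role of time.

Suppose $K$ is amenable. We first construct a system of linear inequalities whose orbits verify the tuple. We then store its variables as densities on the cosets of $K$, and compare densities by bounded flows.

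Suppose $K$ is non-amenable. We first construct a height function on the whole of $G$. Heights and time give two coordinates, in which we force a $2$-adic and a $3$-adic hierarchy. Together these address the cells of a quarter-plane tiling, which verifies the tuple. Neighbouring cosets are compared at equal heights.

\subsection{Comparisons and arrows}\label{sec.setup}

Until Section~\ref{sec.proof} we fix finitely generated groups $K\trianglelefteq N\trianglelefteq G$ such that $K$ and $N/K$ are infinite. The group $K$ need not be normal in $G$. Choose finite symmetric generating sets $1\in S_K\subset S_N\subset S$ of $K$, $N$ and $G$. By Theorem~\ref{thm.seward} we may take $S_N$ so large that $N/K$ has a permutation without finite orbits which moves each element by the image of an element of $S_N$.

Let $B=\{0,1\}^S$. A sequence $\xi\in B^\NN$ has coordinates $\xi_s\in\{0,1\}^\NN$ for $s\in S$, and letters $\xi[i]\in B$ for $i\in\NN$. Consider the finite set of \define{comparisons}
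\[\CC=\{(s,a,a)\mid s\in S_N,\ a\in S\}\cup\{(s,s,1)\mid s\in S\}.\]
We fix an effectively closed set $P\subset B^\NN$ and define
\[\Rep(P)=\{\xi\in P^G\mid \xi_a(g)=\xi_b(gs)\text{ for all }g\in G\text{ and }(s,a,b)\in\CC\}.\]
In other words, $\xi$ is constant on the cosets of $N$ and satisfies $\xi_s(g)=\xi_1(gs)$. With the shift action $\Rep(P)$ is a $G$-flow. We shall prove that it is a factor of an SFT.

Both of our SFTs contain a layer of \define{arrows} $\mathsf a^+(g),\mathsf a^-(g)\in S_N$ subject to the rules
\[\mathsf a^\pm(gk)=\mathsf a^\pm(g)\quad(k\in S_K),\qquad \mathsf a^\mp(g\,\mathsf a^\pm(g))=\mathsf a^\pm(g)^{-1}.\]
The map $\theta(g)=g\,\mathsf a^+(g)$ is then a permutation of $G$. On each coset $gK$ it is right multiplication by a fixed element of $S_N$, so it permutes the cosets of $K$ inside each coset of $N$. Copying the chosen permutation of $N/K$ onto every coset of $N$ gives a configuration of arrows which we call \define{standard}. For it there is a function $t\colon G\to\ZZ$ which is constant on the cosets of $K$ and satisfies $t\circ\theta=t+1$.

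\subsection{A polyhedral system which recognizes $P$}\label{sec.poly}

A \define{polyhedral system} is a finite directed graph in which every edge $e$ carries affine forms $\ell_{e,1},\dots,\ell_{e,J}$ on $\RR^m\times\RR^m$ with integer coefficients. An \define{orbit} over a bi-infinite path $(e_t)_{t\in\ZZ}$ is a sequence of points $x_t\in[0,1]^m$ such that $\ell_{e_t,j}(x_t,x_{t+1})\leq0$ for all $t$ and $j$. In our system $|S|$ of the coordinates are indexed by $S$, and the inequalities keep them constant. Their value $\rho\in[0,1]^S$ is the \define{parameter} of the orbit.

Given an integer $\beta\geq4$, we code $\xi\in B^\NN$ by the vector $\code{\xi}$ with coordinates $\code{\xi_s}=\sum_{i\geq0}2\,\xi_s[i]\,\beta^{-i-1}$. This is a topological embedding of $B^\NN$ in $[0,1]^S$.

\begin{proposition}\label{prop.poly}
There are $\beta$ and a polyhedral system whose orbits have as parameters exactly the points of $\code{P}$. Any two orbits over the same path have the same parameter.
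\end{proposition}

\begin{proof}
The second assertion follows from the first. Indeed, the orbits over a given path form a convex set, while $\code P$ is totally disconnected.

The coordinates other than the parameter will be stacks over an alphabet $\{0,\dots,c-1\}$, and we take $\beta=2c$. Pushing the symbol $\gamma$ is the map $x\mapsto(x+2\gamma)/\beta$, and popping $\gamma$ is its inverse. These maps send $[0,1]$ to pairwise disjoint subintervals. Hence every $x\in[0,1]$ has a well-defined \define{content}, namely the maximal word, finite or infinite, which can be popped from it. The content of $\code{\xi_s}$ is $\xi_s$, and two numbers whose contents share $j$ initial symbols differ by at most $\beta^{-j}$. A nondeterministic machine with finitely many stacks is thus a polyhedral system. Its orbits give bi-infinite runs, in which the stacks may have arbitrary contents.

Consider a nondeterministic stack machine $\MM$ which works in stages $j=1,2,\dots$. At stage $j$ it guesses a word $w\in B^j$ and runs for $j$ steps an enumeration of cylinders whose union is the complement of $P$. If a prefix of $w$ is enumerated, it stops. Otherwise it writes $w_s$ on a stack $D_s$ for each $s\in S$, with the first letter on top, writes $0^j$ on a stack $D_*$, and passes through a \define{display} state. A step of $\MM$ pushes or pops at most one symbol on each of its stacks. It treats a symbol $\#\neq0$ as the bottom of the stack and never pushes or pops it. Whenever $\MM$ enters the display state we impose the inequalities
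\begin{equation}\label{eq.test}
|\rho_s-D_s|\leq\beta D_*\qquad(s\in S).
\end{equation}
At that moment $2\beta^{-j-1}\leq D_*\leq\beta^{-j}$. So~\eqref{eq.test} holds if $\rho=\code\xi$ and $w$ is a prefix of $\xi$. Conversely, \eqref{eq.test} implies $|\rho_s-\code{w_s0^\infty}|\leq(\beta+1)\beta^{-j}$. It follows by compactness that $\rho\in\code P$ as soon as the inequalities hold along arbitrarily long computations of $\MM$ from its initial configuration.

An orbit has no initial time, so we must force such computations to occur. We add two stacks of tokens $\bullet$ and run $\MM$ inside the recursive procedure below. Each invocation names one of the token stacks \textsf{in} and the other \textsf{own}, and a call exchanges these names. A call also saves the state of $\MM$ and the calling line on a control stack, from which the return restores them.

\medskip
\noindent Procedure $\RUN$:
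\begin{enumerate}
\item Push $\#$ on \textsf{own} and on each stack of $\MM$. Put $\MM$ in its initial state.
\item While the top of \textsf{in} is $\bullet$: pop it, perform one step of $\MM$, call $\RUN$, and push $\bullet$ on \textsf{own}.
\item While the top of \textsf{own} is $\bullet$: pop it, pop one symbol from each stack of $\MM$ whose top is not $\#$, call $\RUN$, and push $\bullet$ on \textsf{in}.
\item Pop $\#$ from \textsf{own} and from each stack of $\MM$, and return.
\end{enumerate}
This is our polyhedral system. If $\MM$ stops or an instruction cannot be executed, the run has no continuation, so neither happens in an orbit. The \define{fuel} of a call is the number, possibly infinite, of consecutive tokens on top of the \textsf{in} stack of the new invocation.

\begin{claim}\label{claim.fuel}
In an orbit, a call with finite fuel $n$ performs $n$ steps of a computation of $\MM$ from its initial configuration, and returns with all stacks restored. A call with infinite fuel performs infinitely many such steps.
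\end{claim}

\begin{proof}
We use induction on $n$. The calls made in line 2 have fuel $0,1,\dots,n-1$ and those made in line 3 have fuel $n-1,\dots,0$, so none of them alters the stacks. After line 2 each stack of $\MM$ has at most $n$ symbols above $\#$. Line 3 removes these symbols and gives the $n$ tokens back. If the fuel is infinite, then line 2 never ends and all its calls have finite fuel.
\end{proof}

\begin{claim}\label{claim.large}
For every $n$, every orbit contains a call with fuel at least $n$.
\end{claim}

\begin{proof}
Suppose that all calls have fuel less than $n$. By Claim~\ref{claim.fuel} they all return without altering the stacks. An invocation which stays forever in line 2 accumulates tokens on \textsf{own}, and one which stays forever in line 3 has infinitely many tokens there. Either would make a call with fuel at least $n$. Hence the invocation running at time $0$ returns to some invocation $I_1$, which returns to some $I_2$, and so on.

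Let $n_i$ be the number of tokens on top of the \textsf{own} stack of $I_i$ when it resumes. It first pushes one token on \textsf{own} or on \textsf{in}, and before returning it moves all the tokens on top of \textsf{own} to \textsf{in}. Its \textsf{in} stack is the \textsf{own} stack of $I_{i+1}$, so $n_{i+1}>n_i$. But if $n_i\geq1$, then $I_i$ makes in line 3 a call with fuel at least $n_i-1$. This is a contradiction for large $i$.
\end{proof}

By the two claims, the parameter of every orbit lies in $\code P$. Conversely, let $\xi\in P$ and $\rho=\code\xi$. Start $\RUN$ with infinite fuel, and let every invocation guess prefixes of $\xi$. Then $\MM$ never stops and~\eqref{eq.test} always holds, so we get a one-sided infinite orbit. Any limit of its shifts is a bi-infinite orbit with parameter $\code\xi$.
\end{proof}

\subsection{Encoding points as densities when $K$ is amenable}

A \define{flow along} a finite set $T\subset G$ is a bounded function $\phi\colon G\times T\to\RR$. Its \define{divergence} is
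\[\partial\phi(g)=\sum_{k\in T}\bigl(\phi(g,k)-\phi(gk^{-1},k)\bigr).\]

\begin{lemma}\label{lem.round}
Let $F\colon G\to\ZZ$ and $C\in\NN$. If $F\leq\partial\phi$ for a flow along $T$ with $|\phi|\leq C$, then the same holds for an integer-valued flow along $T$ with the same bound.
\end{lemma}

\begin{proof}
The inequalities at finitely many elements of $G$ involve finitely many values of $\phi$. Their matrix is part of the incidence matrix of a directed graph, so it is totally unimodular. The non-empty polytope which they define together with $|\phi|\leq C$ therefore has an integer vertex~\cite[Chapter 19]{Schrijver}. We conclude by compactness.
\end{proof}

Take the polyhedral system of Proposition~\ref{prop.poly}. Let $C\geq2$ be an integer which bounds, for each $\ell_{e,j}$, the sum of the absolute values of its coefficients. Let $T_0\subset K$ be the finite set of displacements of a permutation of $K$ given by Theorem~\ref{thm.seward}, and put
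\[T=\bigcup_{s\in S_N}sT_0s^{-1}\subset K,\qquad T_s=T_0\cup sT_0s^{-1}\quad(s\in S).\]
A configuration of the SFT $\Dens(P)$ consists of arrows, an edge $e(g)$ of the polyhedral system and a vector $y(g)\in\{0,1\}^m$ at each $g$, and finitely many integer-valued flows bounded by $C$. There is a flow $\phi_j$ along $T$ for each $j\leq J$, and there are two flows $\phi^\pm_{s,a,b}$ along $T_s$ for each $(s,a,b)\in\CC$. The rules are the following.
\begin{enumerate}
\item[(D1)] $e(gk)=e(g)$ for $k\in S_K$, and the edge $e(\theta g)$ starts where $e(g)$ ends.
\item[(D2)] $\ell_{e(g),j}(y(g),y(\theta g))\leq\partial\phi_j(g)$ for each $j\leq J$.
\item[(D3)] $\pm(y_a(g)-y_b(gs))\leq\partial\phi^\pm_{s,a,b}(g)$ for each $(s,a,b)\in\CC$.
\end{enumerate}
In (D3), $y_a$ and $y_b$ are parameter coordinates of $y$.

\begin{proposition}\label{prop.amenable}
If $K$ is amenable, then $\Rep(P)$ is a factor of $\Dens(P)$.
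\end{proposition}

\begin{proof}
Let $(F_n)$ be finite subsets of $K$ with $|F_nk\triangle F_n|=o(|F_n|)$ for all $k\in K$.

\begin{claim}\label{claim.density}
For every $\omega\in\Dens(P)$ there is an orbit over the path $(e(\theta^t1))_{t\in\ZZ}$. Its parameter $\rho(\omega)$ depends continuously on $\omega$, and for $a\in S$ the averages $|F_n|^{-1}\sum_{k\in F_n}y_a(k)$ converge to $\rho_a(\omega)$ uniformly in $\omega$.
\end{claim}

\begin{proof}
Let $\omega_n\to\omega$, where $n$ ranges over an infinite subset of $\NN$. Write $w_t=\theta^t(1)$ and $e_t=e(w_t)$ for the data of $\omega$. Let $x_{n,t}$ be the average over $F_nw_t$ of the layer $y$ of $\omega_n$.

Fix $t$. Arrows and edges are constant on the coset $Kw_t=w_tK$. So for large $n$ the configuration $\omega_n$ carries the edge $e_t$ on that coset, and its map $\theta$ sends $kw_t$ to $kw_{t+1}$. The sum of $\partial\phi_j$ over $F_nw_t$ is at most
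\[C\sum_{k\in T}|F_nw_t\,\triangle\,F_nw_tk^{-1}|=o(|F_n|),\]
because $w_tk^{-1}w_t^{-1}\in K$. Averaging (D2) gives $\ell_{e_t,j}(x_{n,t},x_{n,t+1})\leq o(1)$. Thus every limit point of the sequences $(x_{n,t})_{t\in\ZZ}$ is an orbit over $(e_t)$.

By Proposition~\ref{prop.poly} all these orbits have the same parameter $\rho(\omega)$. Hence the parameter coordinates of $x_{n,0}$ converge to $\rho(\omega)$. As this holds for every convergent sequence in the compact space $\Dens(P)$, the map $\rho$ is continuous and the convergence is uniform.
\end{proof}

Define $\xi(g)\in P$ by $\code{\xi(g)}=\rho(\sigma_{g^{-1}}\omega)$. The map $\omega\mapsto\xi$ is continuous and equivariant. Since $\xi(g)$ depends only on the path $(e(\theta^tg))_t$, it is constant on the cosets of $K$.

We now check that $\xi\in\Rep(P)$. Let $(s,a,b)\in\CC$ and $g\in G$. Both $K$ and $sKs^{-1}$ are amenable normal subgroups of $N$, so their product $L$ is an amenable subgroup of $N$. It contains $T_s$. Let $\mathsf m$ be a right-invariant mean on $L$, whose variable we call $l$. It annihilates $l\mapsto\partial\phi(gl)$ for every flow $\phi$ along $T_s$, so (D3) gives
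\[\mathsf m\bigl(y_a(gl)\bigr)=\mathsf m\bigl(y_b(gls)\bigr).\]
For $k\in K$, the left side does not change if we replace $gl$ by $glk$. The right side does not change if we replace $gls$ by $glsk=gl(sks^{-1})s$. Averaging over $k\in F_n$ and using the uniform convergence of Claim~\ref{claim.density}, we obtain
\begin{equation}\label{eq.mean}
\mathsf m\bigl(\code{\xi_a(gl)}\bigr)=\mathsf m\bigl(\code{\xi_b(gls)}\bigr).
\end{equation}
If $s\in S_N$, then $L=K$ and both functions in~\eqref{eq.mean} are constant, so $\xi_a(g)=\xi_b(gs)$. Therefore $\xi$ is constant on the cosets of $N$. It follows that both functions in~\eqref{eq.mean} are constant for every $s\in S$, and all the comparisons hold.

It remains to prove surjectivity. Let $\xi\in\Rep(P)$ and use the standard arrows. For each coset of $N$ choose an orbit $(e_t,x_t)_t$ whose parameter codes the value of $\xi$ on that coset. For $g$ in the coset set $e(g)=e_{t(g)}$ and $x(g)=x_{t(g)}$. Then (D1) holds and $x$ is constant on the cosets of $K$.

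Copy the chosen permutation of $K$ onto every coset of $K$. This gives a permutation $\kappa$ of $G$ with $\kappa(g)\in gT_0$, and a function $n\colon G\to\ZZ$ with $n\circ\kappa=n+1$. Define, coordinate by coordinate,
\[y(g)=\lfloor(n(g)+1)x(g)\rfloor-\lfloor n(g)x(g)\rfloor\in\{0,1\}^m.\]
In terms of fractional parts, $(y-x)(g)=\{n(g)x(g)\}-\{n(\kappa g)x(\kappa g)\}$. So each coordinate of $y-x$ is the divergence of a flow $\psi$ along $T_0$ bounded by $1$, supported on the edges from $g$ to $\kappa g$. For $s\in S$, the same coordinate of $g\mapsto(y-x)(gs)$ is the divergence of the flow $(g,sks^{-1})\mapsto\psi(gs,k)$ along $sT_0s^{-1}$.

On each coset of $K$ the edge $e(g)$ is constant, $\theta$ is multiplication by a fixed element of $S_N$, and $\ell_{e(g),j}(x(g),x(\theta g))\leq0$. Linear combinations of the above flows, chosen separately on each coset, therefore satisfy (D2). Likewise they satisfy (D3), because $x_a(g)=x_b(gs)$. All these flows are bounded by $C$, and Lemma~\ref{lem.round} replaces them by integer-valued ones. The resulting configuration of $\Dens(P)$ is mapped to $\xi$.
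\end{proof}

\subsection{A height function when $K$ is non-amenable}

\begin{lemma}\label{lem.height}
If $K$ is non-amenable, there are $U\colon G\to\ZZ$ and $r\geq1$ such that:
\begin{enumerate}
\item $|U(gs)-U(g)|\leq1$ for all $g\in G$ and $s\in S$;
\item for all $g\in G$ and $\epsilon=\pm1$ there is $k\in S_K^r$ with $U(gk)=U(g)+\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\ell^2(G)$ is the direct sum of the spaces $\ell^2(gK)$. Taking a power of the operator in Theorem~\ref{thm.kesten}, we get a probability measure $\mu$ with finite support $\Sigma\subset K$ such that $Qv(g)=\sum_k\mu(k)v(gk)$ has norm at most $1/100$ on $\ell^2(G)$.

We first show that for every map $\varphi\colon G\to G$ there is a Lipschitz function $u\colon G\to\RR$ such that
\begin{equation}\label{eq.green}
u(\varphi(g))\geq u(g)-2\quad\text{and}\quad\min_{k\in\Sigma}u(gk)\leq u(g)-4\qquad(g\in G).
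\end{equation}
For non-negative $v\in\ell^2(G)$ put
\[\Lambda v(g)=25\,Qv(g)+\frac1{4|S|}\sum_{s\in S}v(gs)+\frac14\sup\{v(h)\mid\varphi(h)=g\},\]
where $\sup\varnothing=0$. The preimages under $\varphi$ of distinct points are disjoint, so the supremum is a function of $g$ with norm at most $\|v\|$. Hence $\Lambda$ is monotone and $\|\Lambda v\|\leq\frac34\|v\|$. The sequence given by $v_0=0$ and $v_{n+1}=\mathbf 1_{\{1\}}+\Lambda v_n$ is increasing and has norm at most $4$. Its limit $v$ satisfies $v(1)\geq1$ and $v\geq\Lambda v$. The middle term of $\Lambda$ shows that $v$ is positive and that $u=\log_2v$ is Lipschitz. The other two terms give~\eqref{eq.green}.

We apply this twice. Let $u_1$ be obtained from $\varphi=\mathrm{id}$, and choose $\psi(g)\in g\Sigma$ with $u_1(\psi(g))\leq u_1(g)-4$. Take $\varepsilon>0$ such that $\varepsilon|u_1(gk)-u_1(g)|\leq1$ for all $g\in G$ and $k\in\Sigma$, and then take $n$ with $4\varepsilon n\geq3$. Let $u_2$ be obtained from $\varphi=\psi^n$. The function $u=u_2-\varepsilon u_1$ is Lipschitz and satisfies
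\[u(\psi^n(g))\geq u(g)+1,\qquad\min_{k\in\Sigma}u(gk)\leq u(g)-3.\]

Let $c$ be a positive integer with $|u(gs)-u(g)|\leq c$ for all $g\in G$ and $s\in S$, and put $U=\lfloor u/c\rfloor$. Then the first property holds. Repeating one of the two moves $c$ times raises or lowers $U$ by at least $1$, along an $S_K$-path of bounded length. By the first property, $U$ takes the value $U(g)\pm1$ on that path.
\end{proof}

We record the height modulo a large number. Let $W=S_K^r$ and choose $R>r$ with the following two properties. For $s\in S_N$ and $k\in S_K$, the element $s^{-1}ks$ is a product of fewer than $R$ elements of $S_K$. For $s\in S$ and $n\in S_N$, the element $s^{-1}ns$ is a product of fewer than $R$ elements of $S_N$. The \define{height layer} is a function $\bar U\colon G\to\ZZ/(2R+1)\ZZ$ subject to two rules:
\begin{itemize}
\item $\bar U(gs)-\bar U(g)\in\{-1,0,1\}$ for each $s\in S$;
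\item for $\epsilon=\pm1$ there is $k\in W$ with $\bar U(gk)=\bar U(g)+\epsilon$.
\end{itemize}

A configuration of this layer need not lift to an integer-valued function on $G$, so we work in a cover. A \define{site} is a pair $z=(g,u)\in G\times\ZZ$ with $u\equiv\bar U(g)$, and $u$ is its \define{height}. It carries the symbols of $g$. For $w\in S^R$ let $z\cdot w$ be the unique site $(gw,u')$ with $|u'-u|\leq R$. If $w$ is written as a product of at most $R$ generators, then applying them one after another leads from $z$ to $z\cdot w$.

A \define{row} is a connected component of the set of sites under moves by $S_K$, and a \define{sheet} is a connected component under moves by $S_N$. By the choice of $R$, each element of $S_N$ maps rows onto rows, and each element of $S$ maps sheets onto sheets. In the presence of arrows, $\theta(z)=z\cdot\mathsf a^+(g)$ is a permutation of the sites which permutes the rows.

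Let $z$ and $z'$ be sites. If $z'\in z\cdot W$, we call $z'$ a \define{twin} of $z$ when it has the same height, and a \define{right neighbour} of $z$ when its height is larger by one. We say that $z'$ is \define{above} $z$ if they have the same height and either $z'\in\theta(z)\cdot W$ or $z\in\theta^{-1}(z')\cdot W$. These relations can be read locally in $G$, so they may be used in local rules. The rules of the height layer give the following properties.
\begin{enumerate}
\item[(H1)] Every site lies on a \define{horizontal chain}, that is, a bi-infinite sequence of sites each of which is a right neighbour of the previous one. In particular every row contains sites of all heights.
\item[(H2)] Every site lies on a \define{vertical chain}, that is, a bi-infinite sequence of sites each of which is above the previous one. A vertical chain through a row $\Row$ meets every row $\theta^t\Row$.
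\item[(H3)] Every row is connected under the twin and right neighbour relations.
\end{enumerate}
A site may have many neighbours of each kind, and horizontal and vertical moves need not commute. So we cannot copy an arbitrary $\ZZ^2$-SFT onto the sites. The next construction is designed to need only (H1), (H2) and (H3).

\subsection{Encoding points in Toeplitz sequences along the height}\label{sec.rulers}

Let $p\in\{2,3\}$, and let $\nu=\nu_p$ be the valuation of the ring $\ZZ_p$ of $p$-adic integers. We write $\lfloor x/p^k\rfloor$ for the result of deleting the $k$ lowest digits of $x$. The \define{$p$-ruler} is a layer with labels $\mathsf r\in(\ZZ/p\ZZ)^2$ and $\mathsf d,\mathsf h,\mathsf v\in(\ZZ/p^2\ZZ)^2$. Its intended values at a point $(u,t)\in\ZZ_p^2$ with non-zero coordinates are the residues of
\begin{equation}\label{eq.model}
\mathsf r=(u,t),\quad
\mathsf d=\frac{(u,t)}{p^{\min(\nu(u),\nu(t))}},\quad
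\mathsf h=\Bigl\lfloor\frac{(u,t)}{p^{\nu(t)}}\Bigr\rfloor,\quad
\mathsf v=\Bigl\lfloor\frac{(u,t)}{p^{\nu(u)}}\Bigr\rfloor.
\end{equation}
The following rules hold for these values, when the right neighbour of $(u,t)$ is $(u+1,t)$ and the point above it is $(u,t+1)$.
\begin{enumerate}
\item[(R1)] Twins have the same labels. If $\mathsf r\neq0$, then $\mathsf d\equiv\mathsf r\pmod p$.
\item[(R2)] If $\mathsf d_2$ is a unit, then $\mathsf h=\mathsf d$. If $\mathsf d_2$ is neither a unit nor zero, then $\mathsf h\equiv\lfloor\mathsf d/p\rfloor\pmod p$.
\item[(R3)] From a site to a right neighbour $z'$, the label $\mathsf r$ increases by $(1,0)$. The label $\mathsf h$ increases by $(1,0)$ if $\mathsf d_2(z')$ is a unit, and is unchanged otherwise.
\item[(R4)] Rules (R2) and (R3) also hold with $\mathsf h$, $\mathsf d_2$, $(1,0)$ and ``right neighbour'' replaced by $\mathsf v$, $\mathsf d_1$, $(0,1)$ and ``site above''.
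\end{enumerate}

The SFT $\Rul(P)$ consists of arrows, the height layer, the $2$-ruler, the $3$-ruler and two labels $\mathsf c,\mathsf c'\in A$, where $A$ comes from Lemma~\ref{lem.tiles}. Superscripts distinguish the two rulers. At a site, write $\Delta_p=0$ if both coordinates of $\mathsf d^{(p)}$ are units, and $\Delta_p=1$ if $\mathsf d^{(p)}_1$ is neither a unit nor zero. In~\eqref{eq.model} this means $\nu_p(u)=\nu_p(t)+\Delta_p$. We add the following rules.
\begin{enumerate}
\item[(T1)] The label $\mathsf c$ is the same at a site and at any site above it. The label $\mathsf c'$ is constant on the cosets of $K$.
\item[(T2)] If $(\Delta_2,\Delta_3)=(0,0)$, then $\mathsf c'=\mathsf c$. If it equals $(1,0)$, then $(\mathsf c',\mathsf c)\in\mathcal H$. If it equals $(0,1)$, then $(\mathsf c',\mathsf c)\in\mathcal V$.
\item[(T3)] If $\mathsf r^{(2)}_1\neq0$, then $\mathsf c\in A_\leftarrow$. If $\mathsf r^{(3)}_1\neq0$, then $\mathsf c\in A_\downarrow$.
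\item[(T4)] Let $(s,a,b)\in\CC$ and $k\in W$. If $z'=z\cdot sk$ has the same height as $z$, then $z$ and $z'$ have the same labels $\mathsf v^{(2)}_1$ and $\mathsf r^{(3)}_1$, and $\lambda_a(\mathsf c(z))=\lambda_b(\mathsf c(z'))$.
\end{enumerate}

\begin{proposition}\label{prop.nonamenable}
If $K$ is non-amenable, then $\Rep(P)$ is a factor of $\Rul(P)$.
\end{proposition}

\begin{proof}
Fix a configuration of $\Rul(P)$ and a row $\Row_0$. Let $\Row_t=\theta^t\Row_0$ for $t\in\ZZ$, regarded as disjoint copies if some of them coincide. A site of height $u$ in $\Row_t$ has \define{position} $(u,t)$.

\begin{claim}\label{claim.ruler}
For each $p$ there is $\alpha\in\ZZ_p^2$ such that, at every site with position $(u,t)\neq\alpha$, the labels $\mathsf r$ and $\mathsf d$ are given by~\eqref{eq.model} at the point $(u,t)-\alpha$. If $u\neq\alpha_1$, the same is true of $\mathsf v_1$.
\end{claim}

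\begin{proof}
By (R1), (R3), (R4), (H2) and (H3), the difference between $\mathsf r$ and the position is constant modulo $p$. Translate the coordinates so that it vanishes. Call $l=\min(\nu(u),\nu(t))$ the \define{level} of a site. We prove by induction on $k$ that, after further translations,
\[(*_k)\qquad\mathsf d\equiv(u,t)/p^l\ \text{ holds modulo }p^2\text{ if }l<k,\text{ and modulo }p\text{ if }l=k.\]
Rule (R1) gives $(*_0)$. Assume $(*_k)$.

Let $\nu(t)=k$. All sites of $\Row_t$ have level at most $k$, so $\mathsf d_2$ is a unit exactly at those whose height is divisible by $p^k$. By (R1), (R3) and (H3), the vector $\mathsf h-(\lfloor u/p^k\rfloor,0)$ is constant on $\Row_t$. By (R2), the \define{error} $\mathsf d-(u,t)/p^k$ thus takes a single value on the sites of level $k$ in $\Row_t$. In the same way, it takes a single value on the sites of level $k$ in any vertical chain whose height has valuation $k$.

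Each of these chains meets each of these rows in a site of level $k$, and every site of level $k$ lies on one of the rows or one of the chains. So the error is the same at all sites of level $k$. It is divisible by $p$, so a translation by a multiple of $p^{k+1}$ makes it zero. Such a translation does not affect the lower levels.

Now consider a site $z$ of level $k+1$ with position $(u,t)$, and suppose that $\nu(t)=k+1$. Take a horizontal chain through $z$, from height $u-p^k$ to height $u+p^k$. Its sites other than $z$ have level at most $k$, so $\mathsf d_2$ is not a unit at any of them. At its two ends $\mathsf d=(u/p^k\pm1,\,t/p^k)$, and the second coordinate is neither a unit nor zero. By (R2), modulo $p$,
\[\mathsf h\equiv\frac{(u,t)}{p^{k+1}}-(1,0)\ \text{ at the left end},\qquad\mathsf h\equiv\frac{(u,t)}{p^{k+1}}\ \text{ at the right end}.\]
By (R3), the only step of the chain at which $\mathsf h$ can change is the step into $z$. Hence $\mathsf d_2(z)$ is a unit and $\mathsf d(z)=\mathsf h(z)\equiv(u,t)/p^{k+1}\pmod p$. If instead $\nu(u)=k+1$, the same argument applies to a vertical chain. This proves $(*_{k+1})$.

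The successive origins converge to a point $\alpha\in\ZZ_p^2$. Finally, $\mathsf v_1$ is constant along vertical chains and equals $\mathsf d_1$ wherever $\mathsf d_1$ is a unit. This gives the last assertion.
\end{proof}

For non-zero $x\in\ZZ_2$ let $\delta(x)$ be the residue of $x/2^{\nu_2(x)}$ modulo $4$.

\begin{claim}\label{claim.row}
For every row there are unique $\alpha\in\ZZ_2$ and $\xi\in P$ with the following properties. At every site of height $u\neq\alpha$ we have $\mathsf v^{(2)}_1=\delta(u-\alpha)$. If moreover $\mathsf r^{(3)}_1\neq0$, then $\lambda(\mathsf c)=\xi[\nu_2(u-\alpha)]$. The letter $\xi[i]$ is determined by the sequence of labels on any $2^{i+4}$ consecutive sites of a horizontal chain in the row.
\end{claim}

\begin{proof}
Take the row as $\Row_0$, and let $\alpha^{(2)},\alpha^{(3)}$ be given by Claim~\ref{claim.ruler}. The \define{type} of a height $u$ is the pair $(\nu_2(u-\alpha^{(2)}_1),\nu_3(u-\alpha^{(3)}_1))$, and the type of a time $t$ is defined likewise with the second coordinates. By the Chinese remainder theorem every $(i,j)\in\NN^2$ is the type of some height and of some time. Choose a time $t$ of type $(i,j)$ and let $\tau(i,j)$ be the label $\mathsf c'$ of $\Row_t$.

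A vertical chain whose height has type $(i,j)$ meets $\Row_t$ in a site where $(\Delta_2,\Delta_3)=(0,0)$. So $\mathsf c=\tau(i,j)$ at every site whose height has type $(i,j)$. Applying (T2) to sites of $\Row_t$ with heights of types $(i+1,j)$ and $(i,j+1)$, and using (T3), we see that $\tau$ is a tiling. We take $\alpha=\alpha^{(2)}_1$ and $\xi=(\lambda(\tau(i,0)))_i$, which lies in $P$ by Lemma~\ref{lem.tiles}.

Suppose that $\nu_2(\alpha-\alpha')=k$. Any $2^{k+4}$ consecutive integers include, for $\epsilon=1$ and for $\epsilon=3$, some $u$ with $u-\alpha\equiv\epsilon\,2^{k+2}\pmod{2^{k+4}}$. There $\delta(u-\alpha)=\epsilon$, whereas $\delta(u-\alpha')=\delta(\alpha-\alpha')$ for both values of $\epsilon$. So the labels $\mathsf v^{(2)}_1$ on $2^{i+4}$ consecutive sites determine $\alpha$ modulo $2^{i+1}$, relative to the height of the first site. They thus determine which of these sites satisfy $\nu_2(u-\alpha)=i$. There are eight of them, their heights cover all residues modulo $3$, and so one of them displays $\xi[i]$. This proves the last assertion and uniqueness.
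\end{proof}

For $g\in G$ let $\xi(g)$ be the sequence which Claim~\ref{claim.row} attaches to the row of a site $(g,u)$. By the last assertion of the claim, it does not depend on $u$, and each of its letters is determined by a bounded neighbourhood of $g$. So we have a continuous equivariant map from $\Rul(P)$ to $P^G$.

Let $(s,a,b)\in\CC$, and let $\Row$ be a row with pair $(\alpha,\xi)$. For every $z\in\Row$ there is $k\in W$ such that $z\cdot sk$ has the same height as $z$, and this site lies in the row of $z\cdot s$. Suppose that all the rows which meet $\Row\cdot s$ have the same pair $(\alpha',\xi')$. Then (T4) gives $\delta(u-\alpha)=\delta(u-\alpha')$ for all $u\notin\{\alpha,\alpha'\}$, whence $\alpha=\alpha'$. Applied to sites with $\mathsf r^{(3)}_1\neq0$, it then gives $\xi_a=\xi'_b$.

For $s\in S_N$ the supposition is true because $\Row\cdot s$ is a single row. Therefore the pair $(\alpha,\xi)$ is constant on each sheet. For arbitrary $s\in S$ the set $\Row\cdot s$ lies in a single sheet, so the supposition is again true. Thus our map takes its values in $\Rep(P)$.

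To prove surjectivity, let $\xi\in\Rep(P)$. Use the standard arrows, with their function $t$, and reduce the function $U$ of Lemma~\ref{lem.height} modulo $2R+1$. Put $u'=U(g)+\frac15$ and $t'=t(g)+\frac15$, which are non-zero elements of both $\ZZ_2$ and $\ZZ_3$. Give $g$ the ruler labels~\eqref{eq.model} of the point $(u',t')$. For each coset of $N$ choose a tiling $\tau$ which spells the value of $\xi$ on that coset, and for $g$ in the coset set
\[\mathsf c(g)=\tau(\nu_2(u'),\nu_3(u')),\qquad\mathsf c'(g)=\tau(\nu_2(t'),\nu_3(t')).\]
Rules (R1)--(R4) and (T1)--(T3) hold by construction. The labels $\mathsf v^{(2)}_1$ and $\mathsf r^{(3)}_1$ depend only on $U(g)$, and $\lambda(\mathsf c(g))=\xi(g)[\nu_2(u')]$. So (T4) follows from $\xi_a(g)=\xi_b(gs)=\xi_b(gsk)$. This configuration of $\Rul(P)$ is mapped to $\xi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

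Let $N_0$ be a subgroup of finite index in $N$ with an infinite finitely generated normal subgroup $K_0$ of infinite index. The finitely generated group $N$ has finitely many subgroups with the same index as $N_0$. Their intersection $N_1$ is characteristic and of finite index in $N$, so it is finitely generated and normal in $G$. The group $K_1=K_0\cap N_1$ has finite index in $K_0$. Hence it is an infinite finitely generated normal subgroup of $N_1$ of infinite index. We apply the preceding constructions to $K_1\trianglelefteq N_1\trianglelefteq G$.

Given an effectively closed $H$-flow $(X,f)$, the set
\[P=\{(f_{\pi(s)^{-1}}(x))_{s\in S}\mid x\in X\}\]
is effectively closed. By Propositions~\ref{prop.amenable} and~\ref{prop.nonamenable}, $\Rep(P)$ is a factor of a $G$-SFT.

Every $\xi\in\Rep(P)$ satisfies $\xi_1(gs)=\xi_s(g)=f_{\pi(s)^{-1}}(\xi_1(g))$. Therefore $\xi_1(g^{-1})=f_{\pi(g)}(\xi_1(1))$ for all $g\in G$. This says that the continuous map $\xi\mapsto\xi_1(1)$ from $\Rep(P)$ to the pullback of $(X,f)$ is equivariant. It is onto: for $x\in X$, the formula $\xi_s(g)=f_{\pi(gs)^{-1}}(x)$ defines an element of $\Rep(P)$ with $\xi_1(1)=x$. \qed

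\section{Consequences and remarks}

We now apply the construction to subshifts and to strong aperiodicity, and then discuss how far the hypothesis on the kernel could be weakened. In the first two subsections, $1\to N\to G\xrightarrow{\pi}H\to1$ is an exact sequence as in Theorem~\ref{thm.main}.

\subsection{The simulation theorem for subshifts}

A \define{pattern coding} is a finite set of pairs $(w,a)$, where $w$ is a word in the generators of $H$ and $a\in\ag$. It \define{appears} in $z\in\ag^H$ at $h$ if $z(hw)=a$ for all its pairs. A subshift is \define{effectively closed} if it consists of the configurations in which no member of some recursively enumerable set of pattern codings appears. If $H$ is not recursively presented, such a subshift need not be conjugate to an effectively closed flow~\cite{BSSself}. We therefore go back to $\Rep(P)$.

\begin{theorem}\label{thm.sofic}
For every effectively closed subshift $Z\subset\ag^H$, the pullback $\pi^*Z=\{z\circ\pi\mid z\in Z\}$ is a sofic $G$-subshift.
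\end{theorem}

\begin{proof}
Take $K_1\trianglelefteq N_1\trianglelefteq G$ and $S$ as in Section~\ref{sec.proof}. The subshift $\pi^*Z$ is defined by a recursively enumerable set $\FF$ of pattern codings over $S$. Indeed, we lift those of $Z$ and add finitely many which force invariance under the generators of $N$.

Identify $\ag^{S^*}$ computably with an effectively closed subset of $\{0,1\}^\NN$. Let $P$ be the set of tuples $(x_s)_{s\in S}$ of elements of $\ag^{S^*}$ such that $x_s(w)=x_1(sw)$ for all $s$ and $w$, and such that each coding in $\FF$ contains a pair $(w,a)$ with $x_1(w)\neq a$. This set is effectively closed, so $\Rep(P)$ is a factor of an SFT.

For $\xi\in\Rep(P)$ let $z(g)$ be the value of $\xi_1(g)$ at the empty word. We have $\xi_1(g)(sw)=\xi_s(g)(w)=\xi_1(gs)(w)$, so by induction $\xi_1(g)(w)=z(gw)$ for every word $w$. Hence $z\in\pi^*Z$. Conversely, each $z\in\pi^*Z$ arises from $\xi_s(g)(w)=z(gsw)$, which is constant on the cosets of $N_1$ by normality. Thus $\xi\mapsto z$ is a factor map onto $\pi^*Z$.
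\end{proof}

When $G=N\rtimes H$, the restrictions to $H$ of the configurations of $\pi^*Z$ form the subshift $Z$. So $Z$ is the $H$-projective subdynamics of a sofic $G$-subshift.

\subsection{Strongly aperiodic SFTs on extensions}

\begin{theorem}\label{thm.aperiodic}
If $N$ admits a non-empty strongly aperiodic SFT and $H$ has decidable word problem, then $G$ admits a non-empty strongly aperiodic SFT.
\end{theorem}

\begin{proof}
Aubrun, Barbieri and Thomass\'e~\cite{ABT} proved that every finitely generated group with decidable word problem has a non-empty, effectively closed and strongly aperiodic subshift. Let $Z$ be such a subshift on $H$. By Theorem~\ref{thm.sofic} there is a $G$-SFT $Y$ which factors onto $\pi^*Z$. The stabilizer of every point of $Y$ is contained in $N$.

Let $Y'$ be the $G$-SFT defined by the forbidden patterns of a non-empty strongly aperiodic $N$-SFT. It is non-empty, as the cosets of $N$ can be filled independently. An element of $N$ which fixes $y'\in Y'$ also fixes the restriction of $y'$ to $N$, so it is trivial. Therefore $Y\times Y'$ is strongly aperiodic.
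\end{proof}

The point is that $H$ itself need not have a strongly aperiodic SFT; it may be a free group, for instance. The theorem applies to every extension of such an $H$, split or not, by a poly-$\ZZ$ group of Hirsch length at least two~\cite{JeandelPoly} or by the fundamental group of a closed hyperbolic $3$-manifold~\cite{Agol,CGR}.

\subsection{Comments on the hypothesis}

The proof of Theorem~\ref{thm.main} only needs the kernel of $\pi$ to contain a layered normal subgroup of $G$. In the other direction, the cut-and-paste argument used by Cohen~\cite{Cohen} gives a necessary condition, already for trivial $H$.

\begin{proposition}\label{prop.ends}
Let $N$ be a finitely generated group which is not one-ended. Then no $N$-SFT factors onto the trivial action on $\{0,1\}^\NN$.
\end{proposition}

\begin{proof}
Let $Y$ be an $N$-SFT and let $\Upsilon\colon Y\to\{0,1\}^\NN$ be continuous and invariant. We show that $\Upsilon$ has finite image. This is clear if $N$ is finite. Otherwise there is a finite set $F$ whose complement in the Cayley graph has at least two infinite components. Let $E$ be one of them, and suppose that the rules of $Y$ involve balls of radius $r$.

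If $y,y'\in Y$ agree within distance $2r$ of $F$, then the configuration $y''$ equal to $y$ on $E$ and to $y'$ elsewhere belongs to $Y$. It agrees with $y$ on arbitrarily large balls, and also with $y'$ on arbitrarily large balls. By invariance and uniform continuity, $\Upsilon(y)=\Upsilon(y'')=\Upsilon(y')$.
\end{proof}

The groups $\ZZ$ and $F_2$ thus show that, in the definition of a layered group, the normal subgroup cannot be allowed to be finite, of finite index, or infinitely generated. In two natural classes we obtain a complete answer.

\begin{corollary}
Let $N$ be a virtually polycyclic group or a finitely generated right-angled Artin group. The conclusion of Theorem~\ref{thm.main} holds for all finitely generated extensions with kernel $N$ if and only if $N$ is one-ended.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop.ends}. A one-ended virtually polycyclic group has a poly-$\ZZ$ subgroup of finite index and Hirsch length at least two, and this subgroup is layered. The defining graph of a one-ended right-angled Artin group is connected and has an edge. The homomorphism to $\ZZ$ sending every vertex to $1$ then has an infinite kernel, which is finitely generated~\cite{BB}. In both cases Theorem~\ref{thm.main} applies.
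\end{proof}

We have not been able to decide whether one-endedness suffices for every finitely presented kernel. Our construction needs the cosets of $K$, and it says nothing about surface groups, for example. Nor do we prove Theorem~\ref{thm.sofic} for every infinite finitely generated kernel, where Proposition~\ref{prop.ends} gives no obstruction. Finally, Hochman's extension is almost trivial and isometric~\cite{Hochman}. As in~\cite{BS}, no such control on the size of the extension is obtained here.

\end{document}
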